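\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Con}{C_0^\infty}
\newcommand{\grad}{\nabla}
\newcommand{\UL}{\overline{\Delta}}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}

\title[Hardy's inequality and curvature without the ridge]
{Hardy's inequality and curvature without the ridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the inequality of Balinsky, Evans and Lewis,
\[
\int_\Omega |\grad\delta\cdot\grad f|^p d\x \ge
\left(\frac{p-1}{p}\right)^p \int_\Omega
\left\{1-\frac{p}{p-1}\sum_{i=1}^{n-1}
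\frac{\delta\kappa_i}{1+\delta\kappa_i}\right\}
\frac{|f|^p}{\delta^p}\,d\x .
\]
Here $1<p<\infty$, $\Omega\subset\R^n$ has a $C^2$ boundary, $\delta$ is
the distance to $\pd\Omega$, and the $\kappa_i$ are the principal
curvatures at the near point. The second differences of $\delta$ are
bounded from above by Taylor's formula, and the bound is integrated by
Fatou's lemma. The only regularity of $\delta$ that is used is its
Lipschitz continuity. The ridge of $\Omega$ plays no part, and the
inequality is obtained directly for all $f\in\Con(\Omega)$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the effect of boundary curvature on the
Hardy inequality
\begin{equation}\label{Hardy}
\int_\Omega |\grad f|^p d\x \ge c\int_\Omega\frac{|f|^p}{\delta^p}\,d\x,
\qquad f\in\Con(\Omega).
\end{equation}
Throughout, $\Omega$ is a non-empty proper open subset of $\R^n$,
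$n\ge2$, $1<p<\infty$, and
\[
\delta(\x):=\operatorname{dist}(\x,\R^n\setminus\Omega),\qquad \x\in\R^n.
\]
When $\Omega$ is convex, the best constant is $c=((p-1)/p)^p$; see
\cite{MMP} and \cite{MS}. Remainder terms have been studied extensively
since the work of Brezis and Marcus \cite{BM}.

Balinsky, Evans and Lewis found in \cite{BEL} a remainder which is
determined by curvature. Their main result is the inequality
\begin{equation}\label{BEL1}
\int_\Omega |\grad\delta\cdot\grad f|^p d\x \ge
\left(\frac{p-1}{p}\right)^p\int_\Omega
\left\{1-\frac{p\,\delta\Delta\delta}{p-1}\right\}
\frac{|f|^p}{\delta^p}\,d\x,
\end{equation}
together with its explicit form for a $C^2$ boundary, in which
$\Delta\delta$ is replaced by
\begin{equation}\label{kappa}
\tilde\kappa:=\sum_{i=1}^{n-1}\frac{\kappa_i}{1+\delta\kappa_i};
\end{equation}
see \cite{BEL}, Theorem~1 and Corollary~1. There $f$ is supported away
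from the \textit{ridge} $\mathcal R(\Omega)$, the set of points at which
shortest segments from the boundary stop being shortest, and the ridge is
assumed to be closed. General $f\in\Con(\Omega)$ are admitted in
\cite{BEL}, Theorem~2, under two further conditions: an upper bound on
$\delta\Delta\delta$, and a sign condition on the boundaries of a family
of neighbourhoods of the ridge.

The analytic part of the proof is brief, and the work lies in the
geometry. One shows that $1+\delta\kappa_i>0$ off the ridge by prolonging
shortest segments, deduces from the inverse function theorem that
$\delta$ is $C^2$ there, and computes $\Delta\delta=\tilde\kappa$ by
inverting the Jacobian of normal co-ordinates; see \cite{BEL}, \S2,
\cite{LLL}, \S2, and \cite{GT}, \S14.6. Later proofs admit all
$f\in\Con(\Omega)$ by adding an analysis of the ridge to these steps.
Lewis, Li and Li \cite{LLL} construct hypersurfaces around it, starting
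from the Lipschitz continuity of the distance to the cut locus of a
$C^{2,1}$ boundary. Psaradakis \cite{P}, \S3, has the shortest argument
known to us, and the closest to ours. He combines the steps above with the
theorem that the cut locus is a null set, and with the fact that
$\Delta\delta$ is a measure whose singular part is non-positive. One can
also disintegrate the volume along normal rays, as Cavalletti and Mondino
\cite{CM} do in much greater generality. Identities which refine
(\ref{BEL1}), in terms of the distribution $\Delta\delta$, are due to
Flynn, Lam and Lu \cite{FLL}.

Our aim is a proof which needs neither the regularity theory of $\delta$,
nor normal co-ordinates, nor any fact about the ridge. The point is that
(\ref{BEL1}) calls only for an \textit{upper} bound on $\Delta\delta$, and
$\delta$, being an infimum, is bounded above by the distance to any
boundary point we choose. When $\x$ is displaced by $\vb$, we displace its
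near point by $\lambda_iv_i$ in the $i$th principal direction, with free
parameters $\lambda_i$. The terms of (\ref{kappa}) then arise as minima of
quadratics:
\begin{equation}\label{min}
\inf_{\lambda\in\R}
\left\{\kappa\lambda^2+\frac{(1-\lambda)^2}{\delta}\right\}
=\begin{cases}
\kappa/(1+\delta\kappa), & \text{if } 1+\delta\kappa>0,\\
-\infty, & \text{if } 1+\delta\kappa\le0.
\end{cases}
\end{equation}
This holds for $\delta>0$ and $\kappa\in\R$, because the expression in
braces equals $[(1+\delta\kappa)\lambda^2-2\lambda+1]/\delta$. Working with
second differences allows the resulting bound to be integrated by Fatou's
lemma, and the positivity of $1+\delta\kappa_i$ almost everywhere comes out
as a by-product. Beyond calculus and the convergence theorems, we quote
only Rademacher's theorem, that a Lipschitz function is differentiable
almost everywhere.

The contribution is the proof rather than the inequalities, and its
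ingredients have precedents. Bounding the Laplacian of a distance function
by touching it from above goes back to Calabi \cite{C}. Such bounds can be
turned into distributional ones through viscosity theory, as explained in
\cite{MMU}; we do not need that theory. Upper symmetric derivatives are a
classical device of real analysis and potential theory. The bound
(\ref{crude}) below is the standard semiconcavity estimate, as in
\cite{P}, Lemma~3.3. Our use of Young's inequality is a pointwise form of
the vector field argument of \cite{BFT} and \cite{BEL}.

The complete proof consists of the two lemmas in Section~2, followed by
Theorem~\ref{Thm} and Corollary~\ref{CorC2} in Section~3. Section~4
contains applications to non-convex domains. The inequality for doubly
connected plane domains in \cite{BEL} is a separate result, obtained by
conformal mapping, and is not considered here.

\section{Curvature and second differences of the distance}

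A \textit{near point} of $\x\in\Omega$ is a point $\y\in\pd\Omega$ with
$|\x-\y|=\delta(\x)$. Since $\delta$ is Lipschitz, it is differentiable at
almost every $\x\in\Omega$. If $\y$ is a near point of such an $\x$, the
non-negative function $|\cdot-\,\y|-\delta$ vanishes at $\x$, and so
$\grad\delta(\x)=(\x-\y)/\delta(\x)$. Hence, almost everywhere in
$\Omega$, we have $|\grad\delta|=1$, and the near point
$\y=\x-\delta(\x)\grad\delta(\x)$ is unique and depends measurably on
$\x$.

Let $\e_1,\dots,\e_n$ be the standard basis of $\R^n$, and let $h$ run
through $1,\frac12,\frac13,\dots$. We define
\[
\Delta_h\delta(\x):=\sum_{j=1}^n
\frac{\delta(\x+h\e_j)+\delta(\x-h\e_j)-2\delta(\x)}{h^2},
\qquad
\UL\delta:=\limsup_{h\to0}\Delta_h\delta .
\]
By Taylor's formula, $\UL\delta=\Delta\delta$ wherever $\delta$ is twice
differentiable. The first lemma takes the place of Green's formula. It
makes no assumption on $\pd\Omega$.

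\begin{Lemma}\label{LemGreen}
We have $\UL\delta\in L^1_{\rm loc}(\Omega)$, and for every Lipschitz
function $u\ge0$ with compact support in $\Omega$,
\begin{equation}\label{Green}
\int_\Omega\grad\delta\cdot\grad u\,d\x\ge-\int_\Omega u\,\UL\delta\,d\x .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\x\in\Omega$ have a near point $\y$, and put $d=\delta(\x)$. For all
$\vb\in\R^n$,
\[
\delta(\x+\vb)\le|\x-\y+\vb|\le\frac{d^2+|\x-\y+\vb|^2}{2d}
=d+\frac{(\x-\y)\cdot\vb}{d}+\frac{|\vb|^2}{2d}.
\]
Summing over $\vb=\pm h\e_j$ gives
\begin{equation}\label{crude}
\Delta_h\delta\le n/\delta\qquad\text{in }\Omega .
\end{equation}
Extend $u$ by zero. By a translation of the variable and dominated
convergence,
\begin{align*}
-\int_\Omega u\,\Delta_h\delta\,d\x
&=\sum_{j=1}^n\int_{\R^n}
\frac{\delta(\x+h\e_j)-\delta(\x)}{h}\,
\frac{u(\x+h\e_j)-u(\x)}{h}\,d\x\\
&\longrightarrow\int_\Omega\grad\delta\cdot\grad u\,d\x
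\qquad\text{as }h\to0 .
\end{align*}
Fatou's lemma, applied to the non-negative functions
$u(n/\delta-\Delta_h\delta)$, now yields
\[
0\le\int_\Omega u\left(\frac n\delta-\UL\delta\right)d\x
\le\int_\Omega\frac{nu}{\delta}\,d\x
+\int_\Omega\grad\delta\cdot\grad u\,d\x<\infty .
\]
Thus $u\,\UL\delta$ is integrable for every such $u$, and (\ref{Green})
holds.
\end{proof}

Suppose now that $\pd\Omega\in C^2$, and let $\y$ be a near point of
$\x\in\Omega$. Then $\x-\y$ is an inward normal to $\pd\Omega$ at $\y$.
We can therefore choose Cartesian co-ordinates $(\z',z_n)$, with origin
$\y$, in which $\x=(\mathbf 0,\delta(\x))$ and $\pd\Omega$ is given near
$\y$ by
\begin{equation}\label{graph}
z_n=\phi(\z')=-\frac12\sum_{i=1}^{n-1}\kappa_iz_i^2+o(|\z'|^2).
\end{equation}
The $\kappa_i$ are the \textit{principal curvatures} at $\y$. Their signs
agree with \cite{BEL}, so that $\kappa_i\le0$ for convex $\Omega$.

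\begin{Lemma}\label{LemCurv}
Let $\pd\Omega\in C^2$. Then, almost everywhere in $\Omega$, we have
$1+\delta\kappa_i>0$ for all $i$, and
\begin{equation}\label{curv}
\UL\delta\le\tilde\kappa\le(n-1)/\delta .
\end{equation}
In particular, $\tilde\kappa\in L^1_{\rm loc}(\Omega)$.
\end{Lemma}

\begin{proof}
Fix $\x\in\Omega$ and $\lambda_1,\dots,\lambda_{n-1}\in\R$, put
$d=\delta(\x)$, and use the co-ordinates of (\ref{graph}). For small
$\vb=(\vb',v_n)$ set
\[
\z':=(\lambda_1v_1,\dots,\lambda_{n-1}v_{n-1}),\qquad
A:=d+v_n-\phi(\z').
\]
The point $(\z',\phi(\z'))$ lies on $\pd\Omega$, and $A\to d>0$ as
$\vb\to\mathbf 0$. Hence
\begin{align*}
\delta(\x+\vb)&\le\sqrt{A^2+|\vb'-\z'|^2}
\le A+\frac{|\vb'-\z'|^2}{2A}\\
&=d+v_n+\frac12\sum_{i=1}^{n-1}
\left\{\kappa_i\lambda_i^2+\frac{(1-\lambda_i)^2}{d}\right\}v_i^2
+o(|\vb|^2).
\end{align*}
Sum this over the $2n$ vectors $\vb=\pm h\e_j$. The terms $v_n$ cancel.
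For each $i$ the terms $v_i^2$ add up to $2h^2$, since the $\e_j$ remain
an orthonormal basis in the new co-ordinates. Consequently
\begin{equation}\label{lambda}
\UL\delta(\x)\le\sum_{i=1}^{n-1}
\left\{\kappa_i\lambda_i^2+\frac{(1-\lambda_i)^2}{d}\right\}.
\end{equation}
By Lemma~\ref{LemGreen}, the left-hand side is finite for almost every
$\x$. At such a point the right-hand side is bounded below as the
$\lambda_i$ vary. By (\ref{min}), this forces $1+d\kappa_i>0$ for all $i$,
and the infimum is then $\tilde\kappa$. The infimum is at most the value
$(n-1)/d$ taken when all the $\lambda_i$ vanish, and (\ref{curv}) follows.
\end{proof}

\section{The inequality inside and outside domains}

We begin with the form of the inequality which holds in every open set.

\begin{Theorem}\label{Thm}
Let $\Omega\subsetneq\R^n$ be open and $1<p<\infty$. Then for all real or
complex $f\in\Con(\Omega)$,
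\begin{equation}\label{Main}
\int_\Omega |\grad\delta\cdot\grad f|^p d\x \ge
\left(\frac{p-1}{p}\right)^p\int_\Omega
\left\{1-\frac{p\,\delta\,\UL\delta}{p-1}\right\}
\frac{|f|^p}{\delta^p}\,d\x .
\end{equation}
\end{Theorem}

\begin{proof}
Put $q=(p-1)/p$, $a=|\grad\delta\cdot\grad f|$ and $b=|f|/\delta$. The
function $u=|f|^p/\delta^{p-1}$ is non-negative and Lipschitz, with
compact support in $\Omega$. Since $|\grad\delta|=1$, we have almost
everywhere
\[
\grad\delta\cdot\grad u\le p\,ab^{p-1}-(p-1)b^p .
\]
Multiply by $q^{p-1}$ and use Young's inequality
$p\,a(qb)^{p-1}\le a^p+(p-1)(qb)^p$. As $(p-1)(1-q)=q$, the result is
\begin{equation}\label{point}
a^p\ge q^pb^p+q^{p-1}\,\grad\delta\cdot\grad u .
\end{equation}
Integrating (\ref{point}) and applying (\ref{Green}) gives (\ref{Main}).
\end{proof}

\begin{Corollary}\label{CorC2}
If $\pd\Omega\in C^2$, then for all $f\in\Con(\Omega)$,
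\begin{equation}\label{MainC2}
\int_\Omega |\grad\delta\cdot\grad f|^p d\x \ge
\left(\frac{p-1}{p}\right)^p\int_\Omega
\left\{1-\frac{p\,\delta\tilde\kappa}{p-1}\right\}
\frac{|f|^p}{\delta^p}\,d\x .
\end{equation}
\end{Corollary}

\begin{proof}
Insert (\ref{curv}) in (\ref{Main}).
\end{proof}

\begin{Remark}
Corollary~\ref{CorC2} is Corollary~1 of \cite{BEL}, with no condition on
the ridge or on the support of $f$. Likewise, (\ref{Main}) is
(\ref{BEL1}) whenever $\delta$ is twice differentiable almost everywhere
on the support of $f$, so it contains Theorems~1 and~2 of \cite{BEL}. One
may instead read $\Delta\delta$ in (\ref{BEL1}) as a weak Laplacian,
locally integrable in a neighbourhood of the support of $f$. Then
$\int\grad\delta\cdot\grad u\,d\x=-\int u\,\Delta\delta\,d\x$, by
definition and mollification of $u$, and (\ref{BEL1}) again follows from
(\ref{point}). We have not proved the identity
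$\Delta\delta=\tilde\kappa$ of \cite{BEL}, Lemma~1, as neither
inequality requires it.
\end{Remark}

Since $|\grad\delta\cdot\grad f|\le|\grad f|$, these inequalities also
hold with $|\grad f|^p$ on the left. For the exterior of a convex $C^2$
domain, where $\kappa_i\ge0$, Corollary~\ref{CorC2} thus gives Theorem~4
of \cite{BEL}. For the interior, it gives Corollary~2 of \cite{BEL}
without the hypothesis on the ridge.

\begin{Corollary}\label{CorConvex}
If $\Omega$ is convex and $\pd\Omega\in C^2$, then for all
$f\in\Con(\Omega)$,
\[
\int_\Omega |\grad\delta\cdot\grad f|^p d\x \ge
\left(\frac{p-1}{p}\right)^p\int_\Omega
\left\{1+\frac{p\,\delta|\tilde\kappa|}{p-1}\right\}
\frac{|f|^p}{\delta^p}\,d\x .
\]
\end{Corollary}

\begin{proof}
We have $\kappa_i\le0$, and $1+\delta\kappa_i>0$ almost everywhere by
Lemma~\ref{LemCurv}. Hence $\tilde\kappa=-|\tilde\kappa|$ in
(\ref{MainC2}).
\end{proof}

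\section{Non-convex domains}

\subsection{Mean convex domains}
Let $\pd\Omega\in C^2$, and let $H:=\frac1{n-1}\sum_i\kappa_i$ be the mean
curvature at the near point. Almost everywhere, $1+\delta H>0$, and
$\tilde\kappa$ is the infimum of the right-hand side of (\ref{lambda}).
Restricting the infimum to $\lambda_1=\dots=\lambda_{n-1}$ and using
(\ref{min}), we obtain
\begin{equation}\label{mean}
\UL\delta\le\tilde\kappa\le\frac{(n-1)H}{1+\delta H}.
\end{equation}
Together with (\ref{Green}), this is the distributional inequality of
\cite{LLL}, Theorem~1.6. In particular $\delta$ is superharmonic when
$H\le0$, a fact which goes back to Gromov \cite{G}. Substituting
(\ref{mean}) in (\ref{MainC2}) gives the Hardy inequality of \cite{LLL}
for mean convex domains in the following form.

\begin{Corollary}
If $\pd\Omega\in C^2$ and $H\le0$ on $\pd\Omega$, then for all
$f\in\Con(\Omega)$,
\[
\int_\Omega |\grad\delta\cdot\grad f|^p d\x \ge
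\left(\frac{p-1}{p}\right)^p\int_\Omega
\left\{1+\frac{p(n-1)}{p-1}\,\frac{\delta|H|}{1-\delta|H|}\right\}
\frac{|f|^p}{\delta^p}\,d\x .
\]
\end{Corollary}

\subsection{Torus and hyperboloid}
Let $\Omega\subset\R^3$ be the solid torus about the $x_3$-axis with radii
$R>r$, and put $\rho=(x_1^2+x_2^2)^{1/2}$. If $s$ is the angle of $\x$ in
its circular cross-section, then $\rho=R+(r-\delta)\cos s$, and the
principal curvatures are $-1/r$ and $-\cos s/(R+r\cos s)$. Hence
\[
-\tilde\kappa=\frac1{r-\delta}+\frac{\cos s}{\rho}
\ge\frac1{r-\delta}-\frac1\rho ,
\]
and the last expression is positive when $R>2r$. Thus (\ref{MainC2}) gives
Corollary~4 of \cite{BEL} with nothing to verify at the central circle. In
the same way, the inequality of \cite{BEL}, Corollary~5, for the region
$x_1^2+x_2^2<1+x_3^2$ is a case of (\ref{MainC2}), and so it remains true
when the support of $f$ meets the axis.

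\begin{thebibliography}{MMU}

\bibitem[BEL]{BEL} A.~Balinsky, W.~D.~Evans and R.~T.~Lewis,
\textit{Hardy's inequality and curvature}, J. Funct. Anal. \textbf{262}
(2012), 648--666. Statements are numbered as in arXiv:1101.2331.

\bibitem[BFT]{BFT} G.~Barbatis, S.~Filippas and A.~Tertikas,
\textit{A unified approach to improved $L^p$ Hardy inequalities with best
constants}, Trans. Amer. Math. Soc. \textbf{356} (2004), 2169--2196.

\bibitem[BM]{BM} H.~Brezis and M.~Marcus, \textit{Hardy's inequalities
revisited}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{25} (1997),
217--237.

\bibitem[C]{C} E.~Calabi, \textit{An extension of E.~Hopf's maximum
principle with an application to Riemannian geometry}, Duke Math. J.
\textbf{25} (1958), 45--56.

\bibitem[CM]{CM} F.~Cavalletti and A.~Mondino, \textit{New formulas for
the Laplacian of distance functions and applications}, arXiv:1803.09687.

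\bibitem[FLL]{FLL} J.~Flynn, N.~Lam and G.~Lu, \textit{$L^p$-Hardy
identities and inequalities with respect to the distance and mean distance
to the boundary}, arXiv:2310.18758.

\bibitem[GT]{GT} D.~Gilbarg and N.~S.~Trudinger, \textit{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem[G]{G} M.~Gromov, \textit{Sign and geometric meaning of
curvature}, Rend. Sem. Mat. Fis. Milano \textbf{61} (1991), 9--123.

\bibitem[LLL]{LLL} R.~T.~Lewis, J.~Li and Y.~Y.~Li, \textit{A geometric
characterization of a sharp Hardy inequality}, J. Funct. Anal.
\textbf{262} (2012), 3159--3185; arXiv:1103.5429.

\bibitem[MMU]{MMU} C.~Mantegazza, G.~Mascellani and G.~Uraltsev,
\textit{On the distributional Hessian of the distance function}, Pacific
J. Math. \textbf{270} (2014), 151--166.

\bibitem[MMP]{MMP} M.~Marcus, V.~J.~Mizel and Y.~Pinchover, \textit{On the
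best constant for Hardy's inequality in $\R^n$}, Trans. Amer. Math. Soc.
\textbf{350} (1998), 3237--3255.

\bibitem[MS]{MS} T.~Matskewich and P.~E.~Sobolevskii, \textit{The best
possible constant in generalized Hardy's inequality for convex domain in
$\R^n$}, Nonlinear Anal. \textbf{28} (1997), 1601--1610.

\bibitem[P]{P} G.~Psaradakis, \textit{$L^1$ Hardy inequalities with
weights}, J. Geom. Anal. \textbf{23} (2013), 1703--1728; arXiv:1302.4431.

\end{thebibliography}

\end{document}
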